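\documentclass{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Unimodal Selection by Two Inductions]%
{Sequential Selection of a Unimodal Subsequence: A Short Proof of the Mean Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlotto and Steele showed that a unimodal subsequence chosen optimally on-line from $n$
independent observations with a common continuous distribution has expected length below
$2n^{1/2}$, and within $O(n^{1/4})$ of that value. We prove their theorem by applying the
Bellman operator to a straight line and to a square root. Each bound takes one elementary
integral and an induction. The error term that results is logarithmic and explicit for
every $n$, and the same proof covers subsequences with any prescribed number of turns.
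\end{abstract}

\maketitle

\section{Introduction}

Every list of $n$ real numbers contains a monotone subsequence with at least $n^{1/2}$ terms,
by the theorem of \citet{ES35}. \citet{Chung80} found the corresponding guarantee, about
$(3n)^{1/2}$, for subsequences that may change direction once, and \citet{Steele81} showed that
in a random list the longest such subsequence has mean asymptotic to $2(2n)^{1/2}$.

These results allow one to inspect the entire list. \citet{SS81} asked what can be done when
each term must be kept or discarded on arrival, and for monotone subsequences they found that
the best expected length is asymptotic to $(2n)^{1/2}$. The unimodal version of their question
was answered by \citet{AS11}. Our purpose is to give a short and self-contained proof of that
answer.

\subsection*{Main Result}

Let $X_1,\ldots,X_n$ be independent with a common continuous distribution $F$, and let
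$\FF_i=\sigma\{X_1,\ldots,X_i\}$. A \emph{policy} accepts or rejects each $X_i$ by an
$\FF_i$-measurable decision. It is \emph{feasible} if the accepted values, in order of arrival,
form a sequence
\[
x_1\leq \cdots\leq x_t\geq\cdots\geq x_k ,
\]
where monotone sequences and the empty sequence are allowed. We write $\Pi(n)$ for the set of
feasible policies and $U^o_n(\pi_n)$ for the number of values accepted by $\pi_n$.

\begin{Theorem}[Mean Bounds for Unimodal Selection]\label{th:main}
For every $n\geq1$, the supremum of $\E[U^o_n(\pi_n)]$ over $\Pi(n)$ is attained by some policy
$\pi_n^*$, and
\begin{equation}\label{eq:main}
2n^{1/2}-\tfrac13\log n-4<\E[U^o_n(\pi^*_n)]<2n^{1/2}.
\end{equation}
In particular, $\E[U^o_n(\pi^*_n)]\sim 2n^{1/2}$ as $n\to\infty$.
\end{Theorem}

Theorem 1 of \citet{AS11} is this statement with the lower bound
$2n^{1/2}-4(\pi/6)^{1/2}n^{1/4}-O(1)$. It follows from \eqref{eq:main}, because
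\[
\tfrac13\log n=\tfrac43\log n^{1/4}<\tfrac43\,n^{1/4}<4(\pi/6)^{1/2}n^{1/4}.
\]

The original proof first shows that optimal acceptance sets are intervals, and then gets the
upper bound from a telescoping sum and the Cauchy--Schwarz inequality. Its lower bound uses an
acceptance window of fixed width, as in \citet{SS81} and \citet{RT91}, and this leads to a first
passage problem that is handled with Wald's lemma and Bernstein's inequality.

The logarithmic order of the error in \eqref{eq:main} is not new. For monotone subsequences it
was obtained by \citet{BD01} with Poisson arrivals. With a fixed sample size, \citet{AWX18}
proved the lower bound $(2n)^{1/2}-2\log n-2$, and they noted that it carries over to unimodal
subsequences when the sample is cut in half. Their induction is the closest relative of ours.
It compares the value of an adaptive policy with a square root, and it controls the one-step
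error by treating two regimes, one of them through a derivative estimate and a power series
inequality. \citet{Sek18} applied the optimal Bellman operator to square roots, and to finer
test functions, and obtained the sharper formula $(2n)^{1/2}-\frac1{12}\log n+O(1)$. That
argument uses expansions that hold when many admissible observations remain, together with an
asymptotic comparison lemma.

The simplification offered here rests on Lemma~\ref{lm:root}: for monotone selection, the
Bellman operator sends a square root to a function that lies above a larger square root minus a
constant, and it does so at \emph{every} state. Thus there is no acceptance window to design, no
boundary regime, and no expansion or tail estimate. The upper bound comes from the same
operator, and we never need to know the shape of the value function or of the optimal
acceptance sets.

\medskip
\noindent
{\sl Plan of the Proof.}
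\smallskip

Section~\ref{se:bounds} describes the problem by one real state variable and proves both bounds
in \eqref{eq:main}. It uses the usual verification step of dynamic programming, which also
supplies $\pi_n^*$ and which is written out in Section~\ref{se:verification}.
Section~\ref{se:modal} extends the result to $d$ turns, and Section~\ref{se:final} comments on
the size of the logarithmic term.

\section{Two Inductions: Proof of Theorem \ref{th:main}}\label{se:bounds}

Up to null sets, the variables $F(X_i)$ have the same order relations and carry the same
information as the $X_i$. We therefore take the observations to be uniform on $(0,1)$.

\subsection*{The Remaining Room}

Let $s$ be the last accepted value, with $s=0$ at the start. The \emph{room} is the distance
that the selected sequence could still travel: it is $r=2-s$ if there has been no descent, and
$r=s$ otherwise. (This is $2-g$, where $g$ is the bookkeeping function of \citealp{AS11}.)

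If $r=2-s>1$, then any observation $x$ may be accepted, and the new room would be $2-x$ if
$x\geq s$ and $x$ if $x<s$. If $r\leq1$, then $x$ may be accepted just when $x\leq r$, and the
new room would be $x$. Unimodal selection starts from $r=2$, while the same rules started from
$r=1$ describe the selection of a decreasing subsequence. We put
\[
A(r)=\begin{cases}
(0,r] & \text{if } 0<r\leq 1,\\
(0,2-r)\cup(1,r] & \text{if } 1<r\leq2,
\end{cases}
\]
and we write $|A(r)|$ for its length. In room $r$, the next observation is inadmissible with
probability $1-|A(r)|$, and it offers a new room in a given Borel set $B\subseteq A(r)$ with
probability $|B|$. Our estimates use only the fact that
\begin{equation}\label{eq:A}
A(r)\subseteq(0,r],\quad\text{with equality when } r\leq1.
\end{equation}

\subsection*{The Bellman Operator}

For a bounded Borel function $f$ on $(0,2]$, we define another such function by
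\begin{align}
Tf(r)&=(1-|A(r)|)\,f(r)+\int_{A(r)}\max\{f(r),\,1+f(y)\}\,dy \label{eq:T1}\\
     &=f(r)+\int_{A(r)}\{1+f(y)-f(r)\}^+\,dy. \label{eq:T2}
\end{align}
For a constant $c$ we have $T(f+c)=Tf+c$. Since \eqref{eq:T1} is an average, $T$ also preserves
order: if $f\leq g$ on $(0,r]$, then $Tf(r)\leq Tg(r)$, and the same is true with both
inequalities strict. We set
\[
v_0=0\quad\text{and}\quad v_k=Tv_{k-1}\quad\text{for }k\geq1.
\]
Proposition~\ref{pr:verification} in Section~\ref{se:verification} confirms that $v_k(r)$ is
the largest expected number of selections from $k$ observations with initial room $r$, and that
some policy attains it. Hence $\pi_n^*$ exists, and we need only estimate
$\E[U^o_n(\pi_n^*)]=v_n(2)$.

\subsection*{Proof of the Upper Bound (Comparison with a Line)}

Fix $\lambda>0$ and let $\ell(r)=\lambda r$. By \eqref{eq:A} and \eqref{eq:T2}, with $t=r-y$,
\[
T\ell(r)-\ell(r)\leq\int_0^\infty(1-\lambda t)^+\,dt=\frac1{2\lambda}.
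\]
We have $v_0<\ell$ on $(0,2]$, so $n$ applications of $T$ give
\begin{equation}\label{eq:upper}
v_n(r)<\lambda r+\frac{n}{2\lambda}.
\end{equation}
For $r=2$ and $\lambda=n^{1/2}/2$, the right side is $2n^{1/2}$.

\subsection*{Proof of the Lower Bound (Comparison with a Square Root)}

Here we work on $(0,1]$, where equality holds in \eqref{eq:A}.

\begin{Lemma}[Square Root Step]\label{lm:root}
If $a>0$ and $q(r)=a\sqrt r$, then
\[
Tq(r)\geq\Big(a+\frac1a\Big)\sqrt r-\frac1{3a^2}\qquad\text{for all }0<r\leq1.
\]
\end{Lemma}

\begin{proof}
In \eqref{eq:T2} we substitute $y=(\sqrt r-t/a)^2$, where $0\leq t<a\sqrt r$. Then
$q(r)-q(y)=t$, so
\[
Tq(r)-q(r)=\frac2a\int_0^1(1-t)\Big(\sqrt r-\frac ta\Big)^{\!+}dt .
\]
Removing the positive part cannot increase the integral, and it leaves
\[
\frac2a\Big(\frac{\sqrt r}{2}-\frac1{6a}\Big)=\frac{\sqrt r}{a}-\frac1{3a^2}. \qedhere
\]
\end{proof}

With $H_k=1+\frac12+\cdots+\frac1k$ and $H_0=0$, we now claim that
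\begin{equation}\label{eq:lower}
v_k(r)\geq\sqrt{2(k+1)r}-\sqrt2-\tfrac16H_k\qquad\text{for all }k\geq0\text{ and }0<r\leq1.
\end{equation}
For $k=0$ the right side is at most zero. To pass from $k-1$ to $k$, we apply $T$ to both sides
and use Lemma~\ref{lm:root} with $a=\sqrt{2k}$. The coefficient of $\sqrt r$ becomes
$a+1/a>\sqrt{a^2+2}=\sqrt{2(k+1)}$, and the constant falls by $1/(3a^2)=1/(6k)$. This proves
\eqref{eq:lower}.

Finally, as in \citet{AS11}, we cut the sample in half. Let $m=\lfloor n/2\rfloor$. From $m$
observations one can select a decreasing subsequence of expected length $v_m(1)$, and, by the
symmetry $x\mapsto1-x$, one can do equally well with an increasing subsequence. We select an
increasing one from the first $m$ observations and a decreasing one from the next $m$. The
result is unimodal, whichever of the two terms at the junction is larger. Since $2(m+1)>n$ and
$H_m\leq1+\log n$, the bound \eqref{eq:lower} gives
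\[
v_n(2)\geq2v_m(1)>2n^{1/2}-2\sqrt2-\tfrac13(1+\log n)>2n^{1/2}-\tfrac13\log n-4,
\]
which is the lower bound in \eqref{eq:main}.

\medskip
\noindent
{\sl Remark.} The estimate \eqref{eq:upper} is a dynamic programming form of the bound of
\citet{BR91} and \citet{Gnedin99}, and $\lambda$ is the Lagrange multiplier in the account of
that bound by \citet[Section 2]{GS19}. The square root scale in the proof of
Lemma~\ref{lm:root} goes back to \citet{SS81}, and \citet[Section 3]{GS19} make the same change
of variable in the optimality equation for Poisson arrivals.

\section{Verification: Existence of an Optimal Policy}\label{se:verification}

It remains to justify our reading of $v_k(r)$. The argument is the standard one, and it applies
directly to policies that depend on the whole past.

\begin{Proposition}[Optimality of the Bellman Rule]\label{pr:verification}
With $n$ observations and initial room $r$, every feasible policy makes at most $v_n(r)$
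selections in expectation, and some feasible policy attains this value.
\end{Proposition}

\begin{proof}
Given a feasible policy, let $N_i$ be the number of selections and $R_i$ the room after time
$i$, and put $M_i=N_i+v_{n-i}(R_i)$. If $X_i$ is inadmissible, then
$M_i=N_{i-1}+v_{n-i}(R_{i-1})$. If $X_i$ offers the room $y$, then
\begin{equation}\label{eq:choice}
M_i\leq N_{i-1}+\max\{v_{n-i}(R_{i-1}),\,1+v_{n-i}(y)\}.
\end{equation}
Since $X_i$ is independent of $\FF_{i-1}$, the definition \eqref{eq:T1} gives
\[
\E[M_i\mid\FF_{i-1}]\leq N_{i-1}+Tv_{n-i}(R_{i-1})=M_{i-1},
\]
and so $\E[N_n]=\E[M_n]\leq M_0=v_n(r)$. Equality holds throughout for the policy that accepts
an admissible $X_i$ exactly when the second entry of the maximum in \eqref{eq:choice} is at
least as large as the first.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Any Number of Turns: $d$-Modal Subsequences}\label{se:modal}

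We call a sequence \emph{$d$-modal} if it can be cut into $d+1$ consecutive blocks, possibly
empty, that are alternately increasing and decreasing, beginning with an increasing block. Let
$U^{o,d}_n(\pi_n)$ be the number of selections made by a policy that obeys this constraint.
\citet{AS11} state mean bounds for this problem with an error of order $n^{1/4}$, and
\citet{AWX18} point out that the error is $O(\log n)$. Our argument gives an explicit version.

\begin{Theorem}[Mean Bounds for $d$-Modal Selection]\label{th:modal}
For all $n\geq1$ and $d\geq0$ there is an optimal policy $\pi^*_n$, and
\[
0<\{2(d+1)n\}^{1/2}-\E[U^{o,d}_n(\pi_n^*)]<(d+1)\big(\tfrac16\log n+2\big).
\]
\end{Theorem}

\begin{proof}
We regard the selected sequence as a path that leaves $0$ in the upward direction; it is
$d$-modal exactly when this path reverses direction at most $d$ times. Suppose that $j$
reversals remain, and let $t\in(0,1]$ be the distance from the current value to the endpoint of
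$[0,1]$ that lies ahead. We define the room to be $r=j+t$, so that initially $r=d+1$.

Observations that lie ahead offer the rooms in $(j,j+t]$. When $j\geq1$, those that lie behind
offer the rooms in $(j-1,j-t)$, and when $j=0$ they are inadmissible. Both correspondences
preserve length, and their ranges are disjoint. If $A(r)$ is the set of rooms on offer, then
\eqref{eq:A} still holds, so Proposition~\ref{pr:verification} and the bounds \eqref{eq:upper}
and \eqref{eq:lower} hold with the same proofs.

The first inequality of the theorem is \eqref{eq:upper} with $r=d+1$ and
$\lambda=\{n/(2d+2)\}^{1/2}$. For the second, we take $m=\lfloor n/(d+1)\rfloor$ and select
alternately increasing and decreasing subsequences from $d+1$ successive groups of $m$
observations. The expected length is $(d+1)v_m(1)$, and \eqref{eq:lower} gives
\[
v_m(1)>\{2n/(d+1)\}^{1/2}-\sqrt2-\tfrac16(1+\log n)>\{2n/(d+1)\}^{1/2}-\tfrac16\log n-2.
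\qedhere
\]
\end{proof}

\section{A Comment on the Logarithm}\label{se:final}

For $d=0$, the coefficient $\frac16$ in Theorem~\ref{th:modal} improves on the coefficient $2$
of \citet{AWX18}, but it is twice the true coefficient found by \citet{Sek18}. Likewise, if one
applies Seksenbayev's expansion to each half of the sample, one can replace $\frac13$ by
$\frac16$ in \eqref{eq:main}, with an unspecified additive constant. The sharper analysis uses a
logarithmic correction that varies with the room. In \eqref{eq:lower} the correction depends on
$k$ alone, so it passes unchanged through $T$, and this is why one integral suffices.

\end{document}
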